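\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ao}{\mathring{A}}

\title[A Bernstein theorem in hyperbolic space]{A Bernstein theorem for CMC hypersurfaces with finite index in hyperbolic space of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, for every $n\geq3$, that a complete hypersurface immersed in $\HH^{n+1}$ with mean curvature one, finite index, one end and Euclidean volume growth is a horosphere. The corresponding statement for minimal hypersurfaces of $\RR^{n+1}$ is false for $n\geq 7$. For any number of ends, finite index together with Euclidean volume growth is equivalent to finite total curvature, and each end is then asymptotic to a horosphere. The growth rate in this equivalence is optimal. In $\HH^4$ it can be replaced by finite topology.

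The proof rests on an integral inequality for the tilt of the normal, which holds up to the scale-invariant exponent in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A complete two-sided stable minimal hypersurface of $\RR^{n+1}$ is flat when $n\leq 6$. Under Euclidean volume growth this is due to R. Schoen, L. Simon and S.-T. Yau \cite{SSY}, R. Schoen and L. Simon \cite{SS}, and C. Bellettini \cite{Bel}. The growth assumption was removed for $3\leq n\leq 6$ in \cite{CL,CLMS,Maz,HLW}. In the same dimensions J. Tysk \cite{Tysk}, extending a theorem of D. Fischer-Colbrie \cite{FC} for surfaces, showed that under Euclidean volume growth finite index is equivalent to finite total curvature. All of these results fail for $n\geq7$. The smooth minimizers asymptotic to the Simons cone \cite{BDG,HS} are stable and have one end, Euclidean volume growth and infinite total curvature.

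In hyperbolic space $\HH^{n+1}$ the role of hyperplanes is played by horospheres, whose averaged mean curvature is $H=1$. Let $M^n$ be a constant mean curvature (CMC) hypersurface immersed in $\HH^{n+1}$, always assumed connected and without boundary, and let $\Ao$ be its traceless second fundamental form. The second variation is
\[Q(\varphi)=\int_M|\nabla\varphi|^2-\big(|\Ao|^2+n(H^2-1)\big)\varphi^2,\qquad \varphi\in C_c^\infty(M).\]
The index of $M$ is the index of $Q$. We call $M$ \emph{stable} if $Q\geq0$, and \emph{weakly stable} if $Q\geq 0$ on functions of integral zero. For $n=2$, A. da Silveira \cite{dS} proved that horospheres are the only complete noncompact weakly stable surfaces with $H\geq1$.

H. Hong \cite{Hong} proved that a complete hypersurface of $\HH^4$ with $H>1$, finite index, finitely many ends and $\dim H^1_c(M)<\infty$ is compact. He asked whether weak stability characterizes the horosphere when $H=1$, and more generally for a classification when $H\geq1$. In every dimension, a complete hypersurface with $H>1$, finite index and zero volume entropy is compact \cite{INS}. So under a polynomial growth assumption only the case $H=1$ remains. In this paper we treat that case under Euclidean volume growth, and find that there is no critical dimension.

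We call an end \emph{horospherical} if, in a suitable upper half-space model $\{(x,z):x\in\RR^n,\ z>0\}$, it is a graph $z=z(x)$ over the exterior of a ball, with
\[|z-1|+|x|\,|Dz|+|x|^2|D^2z|=O(|x|^{-\tau})\quad\text{for every }\tau<n-2.\]
The point $\infty$ of this model is the \emph{center} of the end. Below, $B_R(p)$ denotes an intrinsic ball and $\Rm$ the curvature tensor of $M$.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $M^n$ be a complete hypersurface immersed in $\HH^{n+1}$ with $H=1$. The following are equivalent.
\begin{enumerate}[(a)]
\item $M$ has finite index and $\liminf_{R\to\infty}R^{-n}\Vol B_R(p)<\infty$.
\item $M$ has finite total curvature, that is, $\int_M|\Rm|^{n/2}<\infty$.
\item Outside a compact set, $M$ is a finite union of horospherical ends.
\end{enumerate}
In this case $\Vol B_R(p)/(\omega_nR^n)$ converges to the number of ends, where $\omega_n$ is the volume of the unit ball of $\RR^n$.
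\end{theorem}

This leads to the following Bernstein theorem.

\begin{theorem}\label{thm:bern}
Let $n\geq 3$ and let $M^n$ be a complete hypersurface immersed in $\HH^{n+1}$ with $H=1$ which satisfies (a).
\begin{enumerate}[(i)]
\item If $M$ has one end, it is a horosphere.
\item If $M$ is weakly stable and has at least two ends, then their centers do not all coincide, and $M$ is invariant under the rotations about the totally geodesic subspace spanned by the centers. In particular, if $M$ has two ends, it is a hypersurface of revolution.
\end{enumerate}
\end{theorem}

Let us compare this with earlier work. For every $n\geq3$, Z. Wang \cite{Wang} found stable hypersurfaces of revolution with $H=1$ and two ends. F. Gaia, R. Mazzeo and I. Miranda \cite{GMM} found stable examples with infinitely many ends for all $H$ near $1$. The closest result to ours is due to H. Hong and Y. Zhang \cite{HZ}: in $\HH^4$, a complete weakly stable hypersurface with $H=1$ and one end is a horosphere, with no growth assumption. They also constructed, for every $n\geq4$, complete stable examples with $H=1$ which are diffeomorphic to $\RR^n$ and are not horospheres. Thus in (i) one can drop neither the assumption on the ends nor, for $n\geq4$, the assumption on the volume. Statement (i) is also false for $n=2$, because of Bryant's cousin of the Enneper surface \cite{Bry}.

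The growth rate in Theorem \ref{thm:main} cannot be relaxed at all.

\begin{theorem}\label{thm:ex}
Let $n\geq3$. For each integer $k\geq2$ there is a properly embedded stable hypersurface in $\HH^{n+1}$ with $H=1$, Euclidean volume growth and $k$ ends. For each function $\theta(R)\to\infty$ there is a properly embedded stable hypersurface with $H=1$, infinitely many ends, and $\Vol B_R(p)\leq\theta(R)R^n$ for all large $R$.
\end{theorem}

We now describe the proof of Theorem \ref{thm:main}. As in \cite{HZ}, we measure the tilt of the normal $\nu$ against the radial direction by $\beta=1-\nu(\log\cosh r)$, where $r$ is the ambient distance to a fixed point. On a horosphere $\beta$ decays like the inverse square of the intrinsic distance, so the scale-invariant power is $\beta^{n/2}$.
\begin{itemize}
\item We prove an integral inequality for powers of $\beta$ up to $n/2$ (Proposition \ref{prop:tilt}). For $n=3$ this is \cite[Lemma 4.1]{HZ}. In high dimensions a power of $\beta$ is too expensive as a test function for stability. Instead we use a divergence identity where $\beta\leq1/4$, which is favorable for arbitrarily high powers, and we use stability only where $\beta>1/4$. Euclidean volume growth then gives a finite scale-invariant energy.
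\item A De Giorgi iteration for the truncated tilt, in the spirit of \cite{Bel}, shows that $\beta\to0$. This replaces the curvature estimate for stable hypersurfaces, which is false for $n\geq7$. Point-picking then shows that the curvature decays faster than quadratically.
\item We improve the decay by a barrier argument and integrate the structure equations along the ends.
\end{itemize}

Combining the last two steps with the Green function estimate of \cite{CL,HZ}, we extend Hong's theorem to the borderline mean curvature with no growth assumption.

\begin{theorem}\label{thm:H4}
Let $M^3$ be a complete noncompact CMC hypersurface immersed in $\HH^4$. Assume either that $H\geq1$, the index is finite and $\dim H^1_c(M)<\infty$, or that $H=1$ and $M$ is weakly stable with finitely many ends. Then $H=1$ and $M$ satisfies (a), (b) and (c). In particular, a complete weakly stable hypersurface of $\HH^4$ with $H=1$ and two ends is a hypersurface of revolution.
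\end{theorem}

Two problems are left open.

\smallskip
\noindent\textit{Question.} Is a stable hypersurface with finitely many horospherical ends determined by its asymptotic horospheres?

\smallskip
\noindent\textit{Question.} For $n\geq4$, what is the slowest volume growth of a complete stable hypersurface with $H=1$ and one end which is not a horosphere?

\section{Preliminary}

From now on $n\geq3$, and $F:M^n\to\HH^{n+1}\subset\RR^{n+1,1}$ is a complete immersion with $H=1$. We identify tangent vectors with their images under $dF$. The unit normal $\nu$ satisfies $d\nu=I+\Ao$. Hence
\[\ell=F-\nu\]
is a future null vector, with $d\ell=-\Ao$ and $\nabla^2F=I\,\ell-\Ao\,\nu$. For a nonzero future causal vector $T$ put
\[h_T=-\langle F,T\rangle>0,\quad g_T=-\langle\ell,T\rangle\geq0,\quad \beta_T=g_T/h_T,\quad Z_T=\nabla\log h_T .\]
Then
\begin{equation}\label{eq:T}
T=h_T\,\ell+g_T\,\nu-\nabla h_T,\qquad |\nabla h_T|^2=2g_Th_T-g_T^2+\langle T,T\rangle,
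\end{equation}
\begin{equation}\label{eq:hg}
\nabla^2h_T=g_TI-(h_T-g_T)\Ao,\qquad \Delta h_T=ng_T,\qquad\nabla g_T=-\Ao\nabla h_T .
\end{equation}
Omitting the subscript, we get $0\leq\beta\leq2$ and
\begin{equation}\label{eq:beta}
|Z|^2\leq\beta(2-\beta),\qquad \nabla Z=\beta I-(1-\beta)\Ao-Z\otimes Z,\qquad\nabla\beta=-\Ao Z-\beta Z .
\end{equation}
These identities also appear in \cite[Section 2]{HZ}.

Fix $o\in\HH^{n+1}$ and $p\in M$, and let $d=\operatorname{dist}_M(p,\cdot)$. In the rest of the paper, $h,g,\beta,Z$ without a subscript refer to $T=o$. Then $h=\cosh r$, and \eqref{eq:T} gives
\begin{equation}\label{eq:lower}
2\beta h^2\geq1 .
\end{equation}
In particular $\Delta h>0$, so $M$ is noncompact. The letters $c,C$ denote positive constants that may change from line to line.

For $n=3$, the Sobolev inequality below is proved in essentially the same way in \cite{HZ}.

\begin{lemma}\label{lem:sob}
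For every $T$ as above and every compactly supported $\varphi\in W^{1,2}(M)$,
\begin{equation}\label{eq:hardy}
\int_M\beta_T\varphi^2\leq8\int_M|\nabla\varphi|^2,
\end{equation}
\begin{equation}\label{eq:sob}
\Big(\int_M|\varphi|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}{n}}\leq C(n)\int_M|\nabla\varphi|^2 .
\end{equation}
Moreover $\Vol B_R(x)\geq c(n)R^n$ for all $x\in M$ and $R>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:beta}, $\dv Z_T=n\beta_T-|Z_T|^2\geq\beta_T$ and $|Z_T|^2\leq2\beta_T$. Multiplying by $\varphi^2$ and integrating by parts gives \eqref{eq:hardy}.

Let $\xi$ be a future null vector, and use the half-space model with height $z=1/h_\xi$. The Euclidean unit normal of $M$ has vertical component $\beta_\xi-1$. So the Euclidean shape operator $A_E$ satisfies
\begin{equation}\label{eq:AE}
zA_E=\Ao+\beta_\xi I .
\end{equation}
The Michael--Simon inequality \cite{MS} implies
\[\Big(\int|\zeta|^{\frac{2n}{n-2}}dV_E\Big)^{\frac{n-2}n}\leq C\int\big(|\nabla^E\zeta|^2+H_E^2\zeta^2\big)dV_E .\]
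For $\zeta=h_\xi^{(n-2)/2}\varphi$, the left side is that of \eqref{eq:sob}, and the right side is
\[C\int_M\big|\nabla\varphi+\tfrac{n-2}{2}\varphi Z_\xi\big|^2+\beta_\xi^2\varphi^2 .\]
Now \eqref{eq:hardy} gives \eqref{eq:sob}. The volume bound is a standard consequence of \eqref{eq:sob}.
\end{proof}

Put $f=(|\Ao|+|\Ao|^2)^{1/2}$. The Gauss equation gives $|\Rm|\leq Cf^2$, $\operatorname{Ric}=(n-2)\Ao-\Ao^2$ and scalar curvature $-|\Ao|^2$. Hence
\begin{equation}\label{eq:Rm}
cf^2\leq|\Rm|\leq Cf^2 .
\end{equation}
Since $\Ao$ is a traceless Codazzi tensor, we have $\dv\Ao=0$ and $|\nabla\Ao|^2\geq(1+\frac2n)|\nabla|\Ao||^2$. Simons' identity reads
\begin{equation}\label{eq:simons}
\Delta\Ao=-|\Ao|^2\Ao+n\Ao^2-|\Ao|^2I .
\end{equation}
Consequently
\begin{equation}\label{eq:simons2}
(\Delta+Cf^2)|\Ao|^{\frac{n-2}{n}}\geq0\quad\text{where }\Ao\neq0 .
\end{equation}

\begin{lemma}\label{lem:pick}
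Suppose that $d^2|\Ao|$ does not tend to zero at infinity. Then there are $c_0>0$ and points $y_j$, with $m_j=|\Ao|(y_j)>0$ and $r_j=c_0/f(y_j)$, such that:
\begin{enumerate}[(1)]
\item the balls $B_{2r_j}(y_j)$ leave every compact set, and $m_j/2\leq|\Ao|\leq4m_j$ on them;
\item $|\Ao(\gamma_j',\gamma_j')|\geq m_j/(2\sqrt n)$ along some unit speed geodesic $\gamma_j$ of length $r_j$ starting at $y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\varepsilon\in(0,1)$ and $x_j\to\infty$ with $f(x_j)d(x_j)\geq\varepsilon$. Let $y_j$ maximize $f(y)\big(d(x_j)/2-\operatorname{dist}(y,x_j)\big)$, and put $s_j=\varepsilon/(4f(y_j))$. Then $B_{s_j}(y_j)\subset B_{d(x_j)/2}(x_j)$. On this ball $f\leq2f(y_j)$, and hence $|\Ao|\leq4m_j$.

Rescale $B_{s_j}(y_j)$ to have radius one. It then has bounded curvature by \eqref{eq:Rm}, and it is noncollapsed by Lemma \ref{lem:sob}. The endomorphism $\Ao/m_j$ is bounded, and so is its Laplacian by \eqref{eq:simons}. Interior estimates in harmonic coordinates give, in the original scale, $|\nabla\Ao|\leq Cm_j/s_j$ on $B_{s_j/2}(y_j)$. Take $c_0$ small, and start $\gamma_j$ in the direction of an eigenvector of $\Ao(y_j)$ whose eigenvalue has largest modulus.
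\end{proof}

\section{Tilt inequality, curvature decay and the ends}

\subsection{The tilt inequality}
In this subsection and the next, $M$ has finite index. Then $M\setminus K$ is stable for some compact set $K$ \cite{FC}. By a \emph{cutoff} we mean a nonnegative Lipschitz function with compact support in $M\setminus K$.

\begin{lemma}\label{lem:trunc}
Let $0\leq k<1$ and $\psi=(\beta-k)_+$. For every cutoff $\eta$,
\[\int_M\eta^2\Big((1-k)\psi|\Ao|^2-nk\beta\psi-\psi^2|Z|^2\Big)\leq\int_M\psi^2|\nabla\eta|^2-2\eta\psi^2\langle Z,\nabla\eta\rangle .\]
\end{lemma}

\begin{proof}
From $\dv\Ao=0$ and \eqref{eq:beta},
\begin{equation}\label{eq:div}
\dv(\Ao Z)=-(1-\beta)|\Ao|^2-\Ao(Z,Z),\qquad\dv Z=n\beta-|Z|^2 .
\end{equation}
Let $Y=\psi(\Ao Z+kZ)$. On $\{\beta>k\}$ we have
\begin{align*}
-\dv Y&=\langle\Ao Z+\beta Z,\Ao Z+kZ\rangle\\
&\qquad+\psi\big((1-\beta)|\Ao|^2+\Ao(Z,Z)-nk\beta+k|Z|^2\big),\\
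|\nabla\psi|^2&=|\Ao Z|^2+2\beta\Ao(Z,Z)+\beta^2|Z|^2 .
\end{align*}
The terms $|\Ao Z|^2$ and $\Ao(Z,Z)$ cancel in the difference. So, almost everywhere on $M$,
\[\psi^2|\Ao|^2-|\nabla\psi|^2-\dv Y=(1-k)\psi|\Ao|^2-nk\beta\psi-\psi^2|Z|^2 .\]
Multiply by $\eta^2$ and integrate. Since $Q(\eta\psi)\geq0$, the result is at most
\[\int_M\psi^2|\nabla\eta|^2+2\eta\langle\psi\nabla\psi+Y,\nabla\eta\rangle .\]
Finally, $\psi\nabla\psi+Y=-\psi^2Z$.
\end{proof}

\begin{proposition}\label{prop:tilt}
Let $q=n/2$, or let $n\geq4$ and $q=(n-1)/2$. For every cutoff $\eta$,
\begin{multline}\label{eq:tilt}
\int_M\eta^2\Big(\beta^{q-2}|\Ao|^2+(n-2q)\beta^q+\beta^{q+1}\Big)\\
\leq C(n)\int_M\beta^{q-1}|\nabla\eta|^2+\beta^{q-\frac12}\eta|\nabla\eta| .
\end{multline}
\end{proposition}

\begin{proof}
For a locally Lipschitz function $a$ on $(0,2]$, let $V=a(\beta)(\beta Z-\Ao Z)$. By \eqref{eq:beta} and \eqref{eq:div},
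\begin{equation}\label{eq:V}
\dv V=a\big((1-\beta)|\Ao|^2+n\beta^2-2\beta|Z|^2\big)+a'\big(|\Ao Z|^2-\beta^2|Z|^2\big)
\end{equation}
almost everywhere. At a corner of $a$ either one-sided derivative may be used, because $\nabla\beta=0$ almost everywhere on a level set of $\beta$. Since $\Ao$ is traceless, $|\Ao Z|^2\leq\frac{n-1}{n}|\Ao|^2|Z|^2$. So wherever $a=\beta^{q-2}$,
\begin{equation}\label{eq:power}
\dv V\geq\Big(1-\beta-\tfrac{n-1}{n}(2-q)_+(2-\beta)\Big)\beta^{q-2}|\Ao|^2+(n-2q+q\beta)\beta^q .
\end{equation}
We will choose $a$, $k$ and $\lambda>0$ so that, with $\psi=(\beta-k)_+$, the function
\[E=\dv V+\lambda\big((1-k)\psi|\Ao|^2-nk\beta\psi-\psi^2|Z|^2\big)\]
satisfies
\begin{equation}\label{eq:E}
E\geq c\big(\beta^{q-2}|\Ao|^2+(n-2q)\beta^q+\beta^{q+1}\big).
\end{equation}

\emph{Case $n\geq4$.} Take $k=1/4$, $a=\min\{\beta,k\}^{q-2}$ and $\lambda=k^{q-2}$.

On $\{\beta\leq1/4\}$ we have $E=\dv V$. The first bracket in \eqref{eq:power} is at least $3/4$ if $q\geq2$. The only other possibility is $n=4$, $q=3/2$, and then the bracket equals $\frac14-\frac58\beta\geq\frac3{32}$. So \eqref{eq:E} holds on this set.

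On $\{\beta>1/4\}$ we have $a=\lambda$ and $a'=0$, and therefore
\[\lambda^{-1}E=\frac{3-\psi}{4}|\Ao|^2+n\beta\Big(\beta-\frac\psi4\Big)-(2\beta+\psi^2)|Z|^2 .\]
The coefficient of $|\Ao|^2$ is at least $5/16$. Using $n\geq4$, $|Z|^2\leq\beta(2-\beta)$ and $2\beta^2=2\psi^2+\psi+\frac18$, the sum of the other two terms is at least
\[\beta\big(4\beta-\psi-(2-\beta)(2\beta+\psi^2)\big)=\beta\Big(\frac18+\beta\psi^2\Big)\geq\frac1{32}.\]
Since $1/4<\beta\leq2$ here, \eqref{eq:E} holds again.

\emph{Case $n=3$.} Following \cite{HZ}, take $a=\beta^{-1/2}$, $k=0$ and $\lambda=1$. By \eqref{eq:power},
\[E\geq\Big(\frac{1-2\beta}{3}+\beta^{3/2}\Big)\beta^{-1/2}|\Ao|^2+\Big(\frac32-\sqrt\beta\,(2-\beta)\Big)\beta^{5/2}.\]
The two brackets are smallest at $\beta=16/81$ and $\beta=2/3$ respectively, and both exceed $1/4$ there. This proves \eqref{eq:E}.

In both cases $|V|\leq C(\beta^{q-3/2}|\Ao|+\beta^{q-1/2})$ and $\psi^2\leq C\beta^{q-1}$. Integration by parts and Lemma \ref{lem:trunc} give
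\[\int_M\eta^2E\leq C\int_M\beta^{q-\frac32}|\Ao|\,\eta|\nabla\eta|+\beta^{q-\frac12}\eta|\nabla\eta|+\beta^{q-1}|\nabla\eta|^2 .\]
By Young's inequality, the first term on the right is bounded by a small multiple of $\eta^2\beta^{q-2}|\Ao|^2$ plus $C\beta^{q-1}|\nabla\eta|^2$. With \eqref{eq:E}, this yields \eqref{eq:tilt}.
\end{proof}

\subsection{Finite energy and curvature decay}
Define the energy
\[\mathcal E=\int_M\beta^{\frac n2-2}|\Ao|^2+\beta^{\frac n2+1}.\]

\begin{proposition}\label{prop:energy}
If $M$ satisfies (a), then $\mathcal E<\infty$.
\end{proposition}

\begin{proof}
Let $R\to\infty$ along a sequence with $\Vol B_R(p)\leq CR^n$. The constants below do not depend on $R$. Take a cutoff $\varphi$ which agrees with a fixed function near $K$, equals one on $B_{R/2}(p)$ outside a fixed compact set, vanishes outside $B_R(p)$, and has gradient at most $2/R$ on $B_R(p)\setminus B_{R/2}(p)$.

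Let $q=(n-1)/2$. For $n\geq4$, \eqref{eq:tilt} with $\eta=\varphi^q$ gives
\[\int_M(\varphi^2\beta)^q\leq C\int_M(\varphi^2\beta)^{q-1}|\nabla\varphi|^2+(\varphi^2\beta)^{q-\frac12}|\nabla\varphi| .\]
By Young's inequality, $\int(\varphi^2\beta)^q\leq C\int|\nabla\varphi|^{2q}$. For $n=3$ the same bound is \eqref{eq:hardy}. Hence
\[\int_{B_{R/2}(p)}\beta^{\frac{n-1}2}\leq CR .\]

Now use \eqref{eq:tilt} with $q=n/2$, taking for $\eta$ the cutoff $\varphi$ that corresponds to $R/2$. Since $\beta^{(n-2)/2}R^{-2}\leq\beta^{(n-1)/2}R^{-1}+R^{-n}$, the right side is at most
\[C+C\int_{B_{R/2}(p)}\big(R^{-1}\beta^{\frac{n-1}{2}}+R^{-n}\big)\leq C .\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:decay}
If $M$ has finite index and $\mathcal E<\infty$, then $|\Ao|=o(d^{-2})$.
\end{proposition}

\begin{proof}
We first show that $\beta\to0$ at infinity. For $0<k\leq1/2$ and $\psi=(\beta-k)_+$, \eqref{eq:beta} gives $|\nabla\psi^{3/2}|^2\leq C\psi(|\Ao|^2+1)$. So Lemma \ref{lem:trunc} and \eqref{eq:sob} imply
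\[\Big(\int_M(\eta\psi^{3/2})^{\frac{2n}{n-2}}\Big)^{\frac{n-2}{n}}\leq C(n)\int_{\{\beta>k\}}\eta^2+|\nabla\eta|^2 .\]
Fix $\kappa\in(0,1/2]$ and a point $x$ with $\operatorname{dist}(x,K)>1$. Put
\[k_j=\kappa(1-2^{-j-1}),\qquad v_j=\Vol\big(\{\beta>k_j\}\cap B_{(1+2^{-j})/2}(x)\big).\]
Taking $k=k_j$ and a linear cutoff between consecutive balls, we obtain
\[v_{j+1}\leq\big(C\kappa^{-3}32^jv_j\big)^{\frac n{n-2}} .\]
If $v_0$ is smaller than a constant depending on $n$ and $\kappa$, then $v_j\to0$, and hence $\beta(x)\leq\kappa$. But $v_0\to0$ as $x\to\infty$, since $\beta^{n/2+1}$ is integrable. Thus $\beta\to0$.

Suppose now that the conclusion fails. Take $y,m,r,\gamma$ from Lemma \ref{lem:pick}, omitting the index $j$, and let $b=\beta(y')$ be the maximum of $\beta$ on $\gamma$. Then $b\to0$. The function $u=\langle Z,\gamma'\rangle$ satisfies $u^2\leq2\beta$ and
\[u'=\beta-u^2-(1-\beta)\Ao(\gamma',\gamma').\]
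Since $\Ao(\gamma',\gamma')$ does not change sign, integration gives $mr\leq C(\sqrt b+br)$. Therefore
\[b\geq c\min\{m^2r^2,m\}\geq\frac{cm}{1+m}.\]
It follows that $m\to0$, that $r$ is comparable to $m^{-1/2}$, and that $b\geq cm$.

On $B_r(y')\subset B_{2r}(y)$, the gradient of $\min\{\beta,m\}$ is at most $Cm^{3/2}$ by \eqref{eq:beta}. So $\beta\geq cm$ on $B_{\delta r}(y')$ for some fixed $\delta\in(0,1/2)$. By \eqref{eq:Rm} and volume comparison, $\Vol B_r(y')\leq Cr^n$. Then \eqref{eq:hardy} gives $\int_{B_{\delta r}(y')}\beta\leq Cr^{n-2}$. Together with the lower volume bound, this shows that $cm\leq\beta\leq Cm$ on a subset of $B_{\delta r}(y')$ of volume at least $cr^n$. Hence
\[\int_{B_{2r}(y)}\beta^{\frac n2-2}|\Ao|^2\geq cm^{n/2}r^n\geq c .\]
These balls leave every compact set, which contradicts $\mathcal E<\infty$.
\end{proof}

\subsection{Structure of the ends}
No stability is assumed in this subsection.

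\begin{proposition}\label{prop:ends}
If $|\Ao|=o(d^{-2})$, then (c) holds. Moreover, for each end there is a future null vector $\xi$ such that the end is horospherical in the model with height $z=1/h_\xi$. On that end, for every $\tau<n-2$,
\begin{equation}\label{eq:asym}
\begin{gathered}
g=-\langle\xi,o\rangle+O(d^{-\tau}),\qquad|\nabla h|=O(d),\\
h_\xi=1+O(d^{-\tau}),\qquad\sqrt{g_\xi}+|\nabla h_\xi|=O(d^{-1-\tau}).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a lower bound for $\beta$.} Let $\rho=\sqrt{2/\beta}$. By \eqref{eq:beta} and \eqref{eq:lower},
\begin{equation}\label{eq:rho}
|\nabla\rho|\leq1+\tfrac12|\Ao|\rho^2,\qquad|\nabla\log h|\leq2/\rho,\qquad\rho\leq2h .
\end{equation}
Choose $t_0>0$ so that $d^2|\Ao|\leq1/8$ on $\{d\geq t_0\}$. Let $\gamma(t)$ be a unit speed minimizing geodesic from $p$. If $\rho\geq4t$ on $[t_0,t_1]$, then $(\log h)'\leq1/(2t)$ there, and so $4t_1\leq2h(\gamma(t_1))\leq C\sqrt{t_1}$. Thus $t_1$ is bounded independently of $\gamma$. Once $\rho<4t$ at some $t\geq t_0$, this persists, because $\rho'\leq2$ whenever $\rho=4t$. Hence $\rho\leq4d$ outside a compact set. In particular
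\begin{equation}\label{eq:small}
|\Ao|=o(\beta).
\end{equation}

\emph{Step 2: a position vector field.} Let $W=\nabla h/g=Z/\beta$. By \eqref{eq:hg},
\[\nabla W=I-\frac{1-\beta}{\beta}\Ao+\frac{\Ao Z\otimes Z}{\beta^2},\qquad\text{so}\qquad|\nabla W-I|\leq\frac{3|\Ao|}{\beta}\to0 .\]
Integrating along minimizing geodesics from $p$, we get $W=d\,\gamma'+o(d)$ uniformly. On the other hand $|W|\leq\rho\leq(1+o(1))d$, by \eqref{eq:rho} and \eqref{eq:small}. Since $(\log h)'=\beta\langle W,\gamma'\rangle$, we conclude that
\[|W|=(1+o(1))d,\qquad\beta=(2+o(1))d^{-2},\qquad h=d^{2+o(1)} .\]
So $F$ is proper, and $h$ has no critical point outside a compact set. For large $h_0$, the set $\{h\geq h_0\}$ is a finite disjoint union of ends. Each is swept out by a closed connected component $\Sigma$ of $\{h=h_0\}$ under the flow $\Phi_t$ of $W$, $t\geq0$.

Because $\nabla W\to I$, the derivative of $|W|$ with respect to arclength along a flow line tends to one. Thus $d$ is asymptotic to arclength on the flow lines. Also $d=e^{(1+o(1))t}$ on $\Phi_t(\Sigma)$, and the intrinsic diameter of $\Phi_t(\Sigma)$ is at most $e^{(1+o(1))t}$.

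\emph{Step 3: improved decay.} For $0<s<(n-2)/2$,
\[\Delta h^{-s}=-s\big(n\beta-(s+1)|Z|^2\big)h^{-s}\leq-s(n-2-2s)\beta h^{-s}.\]
By \eqref{eq:small}, both $h^{-s}$ and $h^{-1/4}$ are strict supersolutions of the operator in \eqref{eq:simons2} outside a compact set depending on $s$. Moreover $|\Ao|^{(n-2)/n}=o(d^{-2/3})=o(h^{-1/4})$. Apply the maximum principle to
\[|\Ao|^{\frac{n-2}{n}}\big/\big(Ch^{-s}+\varepsilon h^{-1/4}\big),\]
where $C$ makes this quotient at most one on the boundary, and let $\varepsilon\to0$. We get $|\Ao|^{(n-2)/n}\leq Ch^{-s}$. Taking $s$ close to $(n-2)/2$ gives
\begin{equation}\label{eq:fast}
|\Ao|=O(d^{-2-\tau})\quad\text{for every }\tau\in(0,n-2).
\end{equation}

\emph{Step 4: the limit horosphere.} We have $|\nabla\log g|\leq|\Ao||W|=O(d^{-1-\tau})$. So $g$ lies between two positive constants, $h=O(d^2)$ and $|\nabla h|=O(d)$.

Consider the Euclidean norm $|v|_o^2=\langle v,v\rangle+2\langle v,o\rangle^2$ on $\RR^{n+1,1}$. A unit tangent vector $e$ has $|e|_o^2\leq1+2|\nabla h|^2$. Thus $d\ell=-\Ao$ is $O(d^{-1-\tau})$ in this norm. It follows that $\ell$ converges along each flow line, with error $O(d^{-\tau})$. Its oscillation on $\Phi_t(\Sigma)$ tends to zero, by Step 2. So on each end $\ell=\xi+O(d^{-\tau})$ for a single future null vector $\xi$, which is nonzero because $g\geq c$. This gives the first line of \eqref{eq:asym}, and also $g_\xi\to0$.

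By \eqref{eq:T} and \eqref{eq:hg},
\[|\nabla\sqrt{g_\xi}|\leq|\Ao|\sqrt{h_\xi},\qquad|\nabla\sqrt{h_\xi}|\leq\sqrt{g_\xi}.\]
Suppose that $\sqrt{h_\xi}=O(d^{\alpha})$ with $0\leq\alpha\leq1$ and $\alpha\neq\tau$. Integrating the first inequality from infinity along the flow lines gives $\sqrt{g_\xi}=O(d^{\alpha-1-\tau})$. The second then gives $\sqrt{h_\xi}=O(1+d^{\alpha-\tau})$. Since $h_\xi\leq Ch$, we can start from $\alpha=1$. Two applications with $\tau=3/4$ show that $h_\xi$ is bounded. The case $\alpha=0$ now gives $\sqrt{g_\xi}+|\nabla h_\xi|=O(d^{-1-\tau})$ for every $\tau<n-2$.

Pairing the first identity of \eqref{eq:T} for $T=\xi$ with $o$, we find
\[-\langle\xi,o\rangle=h_\xi g+g_\xi(h-g)-\langle\nabla h_\xi,\nabla h\rangle=h_\xi g+O(d^{-\tau}).\]
Hence $h_\xi=1+O(d^{-\tau})$, and \eqref{eq:asym} is proved.

\emph{Step 5: the graph.} In the model with $z=1/h_\xi$, we have $z\to1$ and $\beta_\xi\to0$ on the end. So the projection of the end to $\RR^n$ is proper, and it is a local diffeomorphism outside a compact set. It is therefore a finite covering over $\{|x|>R\}$ for large $R$. This set is simply connected because $n\geq3$, so the covering is trivial. Different sheets would be different ends, so there is only one.

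The induced metric of this graph is asymptotic to the Euclidean metric, and so $d/|x|\to1$. The required bounds on $z-1$ and $Dz$ follow from \eqref{eq:asym}. The bound on $D^2z$ follows from \eqref{eq:AE}, \eqref{eq:asym} and \eqref{eq:fast}.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:energy}, \ref{prop:decay} and \ref{prop:ends} show that (a) implies (c).

Assume (b). If $d^2|\Ao|$ did not tend to zero, each ball in Lemma \ref{lem:pick} would contribute at least a fixed positive amount to $\int f^n$, by the lower volume bound. This contradicts (b) and \eqref{eq:Rm}. So Proposition \ref{prop:ends} gives (c).

Assume (c). The metric on each end is asymptotic to the Euclidean one, which gives the limit of the volume ratio. By \eqref{eq:AE}, $|\Ao|\leq z|D^2z|=O(|x|^{-2-\tau})$. Hence (b) holds, and $|\Ao|^2\in L^{n/2}(M)$. Under the Sobolev inequality \eqref{eq:sob}, the Cwikel--Lieb--Rozenblum inequality \cite{LY,LS} bounds the index of $-\Delta-|\Ao|^2$ by $C\int_M|\Ao|^n$. So (a) holds.
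\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bern}]
Proposition \ref{prop:ends} applies. Fix $\tau$ with $(n-2)/2<\tau<n-2$.

(i) Let $\xi$ be the null vector of the end. By \eqref{eq:hg} and the symmetry of $\Ao$,
\[\dv\big(g\nabla h_\xi-g_\xi\nabla h\big)=0 .\]
Integrate this over the compact region $M_R$ bounded by $\{|x|=R\}$. By \eqref{eq:asym}, on $\partial M_R$ the vector field equals $-\langle\xi,o\rangle\nabla h_\xi+O(R^{-1-2\tau})$. Therefore
\[n\int_{M_R}g_\xi=\int_{M_R}\Delta h_\xi=O(R^{n-2-2\tau})\to0 .\]
Since $g_\xi\geq0$, we get $g_\xi\equiv0$, and then $\nabla h_\xi\equiv0$ by \eqref{eq:T}. So $F$ is a local isometry into the horosphere $\{h_\xi=1\}$. As $M$ is complete and the horosphere is simply connected, $F$ is an isometry onto it.

(ii) A complete noncompact weakly stable hypersurface with $H=1$ is stable \cite[Lemma 2.2]{HZ}. So there is $v>0$ with $\Delta v+|\Ao|^2v=0$ \cite{FCS}. Let $\xi_1,\dots,\xi_k$ be the null vectors of the ends. Let $L\in\mathfrak{so}(n+1,1)$ annihilate every $\xi_i$ and vanish at some point of $\HH^{n+1}$. We claim that the Jacobi field $u=\langle LF,\nu\rangle$ is zero.

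In the half-space model of each end, $L$ is an infinitesimal rotation of the $x$ variables about some point $x_0$. Thus $|u|\leq C|x||Dz|=O(|x|^{-\tau})$. Also, $u$ vanishes at a maximum point of $z$ on any large sphere centered at $x_0$. Let $\eta$ be the linear cutoff between $B_R(p)$ and $B_{2R}(p)$. Since $\dv(v^2\nabla(u/v))=0$,
\[\int_M\eta^2v^2|\nabla(u/v)|^2\leq4\int_Mu^2|\nabla\eta|^2=O(R^{n-2-2\tau})\to0 .\]
Hence $u/v$ is constant, and the constant is zero. This proves the claim. So $L$ induces a Killing field on the complete manifold $M$, and its flow preserves $F(M)$.

If all the centers coincided, this would apply to the rotations about every $x_0$. These span the horizontal directions at each point, so $z$ would be constant and $M$ would be a horosphere, which has one end. Hence the $\xi_i$ span a Lorentzian subspace. It meets $\HH^{n+1}$ in the totally geodesic subspace spanned by the centers, and every infinitesimal rotation about this subspace is an admissible $L$.
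\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H4}]
The number of ends is at most $1+\dim H^1_c(M)$. So the case $H>1$ is excluded by Hong's theorem, and we may assume $H=1$. Under either hypothesis the index is finite. By Propositions \ref{prop:decay} and \ref{prop:ends}, it suffices to show that $\mathcal E<\infty$. For this we follow \cite[Section 4]{HZ}, allowing disconnected level sets.

The curvature estimate for stable CMC hypersurfaces of $\HH^4$ \cite[Lemma 3.6]{Hong}, applied outside $K$, shows that $\Ao$ is bounded. So the Ricci curvature is bounded below. With \eqref{eq:sob}, this implies that the minimal Green function $G$ with pole $p$ exists and tends to zero at infinity, and that $|\nabla\log G|$ is bounded outside a compact set (see \cite[Lemma 2.3]{HZ}). Put
\[t=-\log G,\qquad w=|\nabla t|,\qquad D_s=\{s<t<s+1\}.\]
Since $G$ has unit flux, the coarea formula gives $\int_{D_s}w^3\leq Ce^s$ for large $s$.

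We claim that the number of components of a regular level $\{G=a\}$ is bounded by a constant $N$. By the maximum principle, $\{G>a\}$ is connected and each component of $\{G<a\}$ is unbounded. Consider the classes in $H^1_c(M)$ dual to the components of the level, cooriented by $\nabla G$. If a linear combination of them vanishes, its compactly supported primitive is constant inside and zero outside, so all the coefficients are equal. Hence $N=1+\dim H^1_c(M)$ works under the first hypothesis. Under the second, every closed connected orientable embedded surface separates $M$ \cite[Proposition 3.1]{HZ}. Then each component of $\{G<a\}$ has connected boundary, and we can take $N$ to be the number of ends.

Choose $t_0$ so that $K\cup B_1(p)\subset\{t<t_0\}$. Let $\chi=\chi(t)$ be Lipschitz with compact support in $[t_0,\infty)$. The Bochner formula and the Gauss equation on the levels, as in \cite{Stern}, show that $\sqrt w$ is locally in $W^{1,2}$ away from $p$ and that
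\begin{multline*}
\int_Mw\Big[\chi^2\Big(\tfrac34w^2+\tfrac34|\nabla\log w|^2-\tfrac12|\Ao|^2\Big)+\tfrac12\chi(\chi+4\chi')\langle\nabla\log w,\nabla t\rangle\Big]\\
\leq\int_M\chi^2wK_{\Sigma},
\end{multline*}
where $K_\Sigma$ is the Gauss curvature of the levels. This inequality uses neither stability nor any topological assumption; it is derived in this form in the proof of \cite[Proposition 4.2]{HZ}. By the coarea and Gauss--Bonnet formulas, its right side is at most $4\pi N\int\chi^2dt$. Add the inequality $-Q(\chi\sqrt w)\leq0$, multiply by four, and discard the nonnegative terms $2\chi^2w|\Ao|^2$ and $w|\chi\nabla\log w+(\chi+2\chi')\nabla t|^2$. The result is
\[\int_M\chi^2\frac{|\nabla w|^2}{w}+\big(2\chi^2-4\chi\chi'-8\chi'^2\big)w^3\leq16\pi N\int_\RR\chi^2\,dt .\]

Take $\chi=e^{(t-s)/4}$ for $t\leq s$ and $\chi=e^{-3(t-s)/4}$ for $t\geq s$. The coefficient of $w^3$ is then $\chi^2/2$. Cutting $\chi$ off on $[t_0,t_0+1]$ costs an amount bounded independently of $s$. Cutting it off on $[S,S+1]$ costs $O(e^{-3(S-s)/2}e^S)$, which tends to zero as $S\to\infty$. Hence, for all large $s$,
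\[\int_{D_s}w^3+\frac{|\nabla w|^2}{w}\leq C .\]
Applying \eqref{eq:hardy} to $\sqrt w$ times a bump function of $t-s$ gives $\int_{D_s}\beta w\leq C$. Also $\sqrt\beta\,w^2\leq\beta w+w^3$. Finally, use \eqref{eq:tilt} with $q=3/2$ and a piecewise linear $\eta(t)$ that equals one on $[t_0+1,s]$ and vanishes outside $[t_0,s+1]$. The right side is bounded independently of $s$, so $\mathcal E<\infty$.

The last assertion of the theorem follows from Theorem \ref{thm:bern}(ii).
\end{proof}

\section{Examples in hyperbolic space}

In this section we prove Theorem \ref{thm:ex}. Near the ideal boundary, the equation $H=1$ is a perturbation of the equation for scalar-flat conformal metrics. This principle underlies the constructions in \cite{MP,GMM}. We apply it to harmonic functions with sparse poles.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $P=\{p_1,p_2,\dots\}\subset\RR^n$ be nonempty, finite or infinite, with $|p_1|\geq4$ and $|p_{i+1}|\geq4|p_i|$. On $\RR^n\setminus P$ put
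\[\delta=\operatorname{dist}(\cdot,P),\quad v=\sum_i|x-p_i|^{2-n},\quad u_0=1+v,\quad\mu=\delta^{2-n}(1+\delta)^{-3}.\]
A ball of radius $r$ contains at most $C\log(2+r)$ points of $P$. Summing over dyadic shells,
\begin{equation}\label{eq:v}
\delta^{2-n}\leq v\leq C\delta^{2-n}\log(2+\delta).
\end{equation}
Let $\mathcal G$ denote the Newtonian potential. The function $\mu$ is at most the sum of the translates to the $p_i$ of one integrable radial function. Hence $\mathcal G\mu\leq Cv$.

\emph{Existence.} By \eqref{eq:AE}, a graph $z(x)$ has $H=1$ for its downward normal exactly when
\[\dv\frac{Dz}{S}=\frac nz\Big(1-\frac1S\Big),\qquad S=\sqrt{1+|Dz|^2}.\]
Write $z=\varepsilon y$ and $y=u^{-2/(n-2)}$. The equation becomes $-\Delta u=\varepsilon^2\mathcal N(u)$, where
\[\mathcal N(u)=\frac{n-2}{2}\,y^{-n/2}\Big(\frac{D^2y(Dy,Dy)}{S^2}-\frac{n|Dy|^4}{2y(1+S)^2}\Big).\]
For a positive weight $\omega$ define
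\[\|\phi\|_{j,\omega}=\sup_{x\notin P}\ \omega(x)^{-1}\big\|\phi(x+\delta(x)\,\cdot\,)\big\|_{C^{j,1/2}(B_{1/2}(0))}.\]
Then $\|v\|_{2,v}\leq C$. Since $\mathcal G\mu\leq Cv$ and $\delta^2\mu\leq v$, the Schauder estimates give $\|\mathcal G\phi\|_{2,v}\leq C\|\phi\|_{0,\mu}$.

Let $u=u_0+\phi$ with $\|\phi\|_{2,v}\leq1/2$, so that $u$ is comparable to $u_0$. For $j=1,2$ we have
\begin{equation}\label{eq:y}
\begin{aligned}
c\delta^2\leq y&\leq C\delta^2,&|D^jy|&\leq C\delta^{2-j}&&\text{where }\delta\leq1,\\
c\leq y&\leq C,&|D^jy|&\leq Cv\delta^{-j}&&\text{where }\delta\geq1,
\end{aligned}
\end{equation}
together with the corresponding scaled H\"older bounds. The difference of two such functions $y$ obeys the same upper bounds, multiplied by $\|\phi_1-\phi_2\|_{2,v}$. So $|\mathcal N(u)|\leq C\delta^{2-n}$ where $\delta\leq1$, and $|\mathcal N(u)|\leq Cv^3\delta^{-4}\leq C\delta^{-n-1}$ where $\delta\geq1$, by \eqref{eq:v}. In the same way, $\phi\mapsto\mathcal N(u_0+\phi)$ is bounded and Lipschitz from this ball to the norm $\|\cdot\|_{0,\mu}$, uniformly for $\varepsilon\leq1$.

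For small $\varepsilon$, the map $\phi\mapsto\varepsilon^2\mathcal G\mathcal N(u_0+\phi)$ is therefore a contraction of the ball. Its fixed point gives a graph $M$ over $\RR^n\setminus P$ with $H=1$, which is smooth by elliptic regularity. Since $z\to0$ at each $p_i$, the graph is properly embedded. It has $1+\#P$ ends.

\emph{Stability.} The function $u_0$ is harmonic. The function $u_0+\mathcal G\mu$ is comparable to $u_0$, and its Laplacian is $-\mu$. Thus, for $\varphi\in C_c^\infty(\RR^n\setminus P)$,
\begin{align*}
\int u_0^2|D\varphi|^2dx=\int|D(u_0\varphi)|^2dx&\geq\int\frac{\mu\,u_0^2\varphi^2}{u_0+\mathcal G\mu}\,dx\\
&\geq c\int(1+\delta)^{-n-1}u_0^2\varphi^2dx .
\end{align*}
By \eqref{eq:y}, $|Dz|\leq C\varepsilon$. So the induced metric is comparable to $\varepsilon^{-2}u_0^{4/(n-2)}|dx|^2$, uniformly in $\varepsilon$. Moreover $|\Ao|\leq z|D^2z|$ and $|D^2y|^2\leq C(1+\delta)^{-n-1}$. Hence
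\[\int_M|\Ao|^2\varphi^2\leq C\varepsilon^{4-n}\int(1+\delta)^{-n-1}u_0^2\varphi^2dx\leq C\varepsilon^2\int_M|\nabla\varphi|^2 ,\]
and $M$ is stable for small $\varepsilon$.

\emph{Volume growth.} Fix such an $\varepsilon$. On $\{\delta\geq1\}$ the metric is comparable to the Euclidean one. By inversion, each punctured unit ball about a point $p_i$ is uniformly bi-Lipschitz to the exterior of a Euclidean ball. So for $R\geq1$,
\[\Vol B_R(p)\leq CR^n\big(1+\#\{i:|p_i|\leq CR\}\big).\]
Taking $k-1$ points gives the first statement. For the second, take $P$ infinite and so sparse that $\#\{i:|p_i|\leq R^2\}=o(\theta(R))$.
\end{proof}

\end{document}
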